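# A short proof of martingale representation for the level-crossing filtration of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a one-dimensional diffusion is observed only through its position relative to $N$ levels. Sezer (2007) proved that every local martingale of the observed filtration is a stochastic integral against $N$ compensated random measures. We prove this without excursion measures, local times or representation theorems for jump processes. The key step is that an observed martingale which is constant between visits to the levels is also a martingale of the diffusion's own filtration, and such a martingale cannot move on a Lebesgue-null set of times. We then give short derivations of the compensators and of their link with $\mathcal Av=\lambda v$.

## 1. The theorem

Let $X$ be a diffusion on an interval $I$ with generator $\mathcal Av=\frac12av''+bv'$, where $a>0$ is continuous and $b$ is locally integrable. Endpoints belonging to $I$ are absorbing. Fix levels $\mathcal L=\{x_1<\dots<x_N\}$ in the interior of $I$, and start $X$ at one of them. Put
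$$R(x)=\#\{i:x_i<x\},\qquad Y_t=R(X_t).$$
Let $\mathcal F_t$ be generated by $(Y_s)_{s\le t}$ and the null sets. Write $\mathbb F=(\mathcal F_t)$, and let $\mathbb G=(\mathcal G_t)$ be the usual augmented filtration of $X$. Martingales are càdlàg, and time intervals are always intersected with $[0,\infty)$.

Let $Z=\{t:X_t\in\mathcal L\}$. Call the components $(g,d)$ of its complement *gaps*; one gap may be unbounded. Let $D_i$ be the set of finite right ends $d$ with $X_d=x_i$, and put $D=\bigcup_iD_i$. Define
$$\mu_i=\sum_{(g,d):\ d\in D_i}\varepsilon_{(d,\,d-g)},$$
and let $\nu_i$ be its $\mathbb F$-compensator. As usual, $(W*\mu_i)_t$ is the integral of $W$ against $\mu_i$ over $[0,t]\times(0,\infty)$.

**Theorem 1** (Sezer [15, Theorem 8]). *The filtration $\mathbb F$ is right-continuous, and the $\nu_i$ charge no single time. Every $\mathbb F$-local martingale can be written*
$$M=E[M_0]+\sum_{i=1}^N W_i*(\mu_i-\nu_i),\tag{1}$$
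*where $W_i$ is predictable and $(W_i^2*\mu_i)^{1/2}$ is locally integrable. Moreover,*
$$\sum_i(|W_i|^r*\mu_i)_t=\sum_{s\le t}|\Delta M_s|^r\qquad(r=1,2).\tag{2}$$
*In particular, $E(W_i^2*\mu_i)_\infty<\infty$ if $M$ is square integrable, and $E(|W_i|*\mu_i)_\infty<\infty$ if $M$ has integrable variation.*

In [15] the last hypothesis is worded "finite variation". It has to be read as integrable variation; see the remark in Section 4.

### Previous work and what is new

Jacod and Mémin [8] proved representation for the filtration of a regenerative set. The sign filtration of Brownian motion and related one-level filtrations are studied by Azéma [1], Émery [5], Azéma and Yor [2], Hu [6] and Rainer [12]. Comparing a small filtration with the ambient one is a recurring idea in that literature.

For several levels, the only proof I know is Sezer's. It removes the jumps of $M$ on $D$, shows that the remainder is constant on gaps, and concludes that it is constant. I keep this outline and replace the machinery at each step.

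| Step | In [15] | Here |
|---|---|---|
| Continuity of $\nu_i$ | Itô's excursion theorem, Weil's formula, spectral representation and Laplace transforms of Lévy measures | $P^x(X_t\in\mathcal L)=0$ |
| Removing the jumps | Jacod's decomposition theorem | The formula (6) |
| Constancy on gaps | Representation theorem for point processes | A ratio of two tail functions |
| Constancy everywhere | Cutting at changes of level, inverse local time on each piece, uniqueness of a martingale problem, the fundamental representation theorem | The identity (5) and Itô's representation theorem |

The main new step is the last one. Sections 2–4 contain the whole proof of Theorem 1. Section 5 computes the compensators, which that proof does not need. No result of [15] is used.

## 2. Classical tools

Besides path continuity and the strong Markov property, we use three facts about $X$.

* **(X1)** Started at a level, $X$ immediately visits both sides of it.
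* **(X2)** $P^x(X_t\in\mathcal L)=0$ for all $x\in I$ and $t>0$.
* **(X3)** Every uniformly integrable $\mathbb G$-martingale is continuous and has absolutely continuous quadratic variation.

Fact (X2) holds because $X$ has transition densities in the interior $I^\circ$ [7, §4.11]. The other two come from the standard construction of $X$ [14, V.47]. If $p$ is the scale function, then $p(X_t)=B_{\gamma_t}$ for a Brownian motion $B$, where the
$$\gamma_t=\int_0^t(ap'^2\,1_{I^\circ})(X_s)\,\mathrm ds$$
are finite stopping times of $B$, and $X$ is Markov for $(\mathcal F^B_{\gamma_t})$. So (X1) is inherited from $B$. For $\xi\in L^1(\mathcal G_\infty)$, the Markov property and Itô's representation theorem for Brownian motion [13, V.3.4] give
$$E[\xi\mid\mathcal G_t]=E[\xi\mid\mathcal F^B_{\gamma_t}]=E\xi+\int_0^{\gamma_t}H_u\,\mathrm dB_u .$$
The quadratic variation $\int_0^{\gamma_t}H_u^2\,\mathrm du$ is absolutely continuous, since $\gamma$ is nondecreasing and absolutely continuous. This is (X3).

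We also recall the definition of the integral in (1), from [9, II.1.17 and II.1.27]. If an integer-valued random measure $\mu$ a.s. does not charge any given predictable time, then its compensator $\nu$ charges no single time. In that case $W*(\mu-\nu)$ is defined for predictable $W$ with $(W^2*\mu)^{1/2}$ locally integrable. It is the purely discontinuous local martingale, null at $0$, whose jump at $s$ is $\int W(s,y)\,\mu(\{s\},\mathrm dy)$.

Finally, $[M]^{1/2}$ is locally integrable for every local martingale $M$ [9, I.4.55].

## 3. A single gap

For $t>0$ let $d_t=\inf\{s>t:s\in Z\}$. Put $K_t=i$ if $d_t<\infty$ and $X_{d_t}=x_i$, and $K_t=0$ if $d_t=\infty$. By (X2), almost surely $d_t>t$ and $Y$ is constant on $[t,d_t)$. Hence:

> **(F)** For $s\ge t$, every $\mathcal F_s$-measurable variable agrees a.s. on $\{s<d_t\}$ with an $\mathcal F_t$-measurable one.

Applying (F) with $s=t+1/n$ shows that an $\mathcal F_{t+}$-measurable variable is an a.s. limit of $\mathcal F_t$-measurable ones. Also $\mathcal F_{0+}$ is trivial by Blumenthal's law. So $\mathbb F$ is right-continuous.

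Visits to the levels are observable. Almost surely, for every open interval $J\subset(0,\infty)$,
$$X\text{ visits }x_i\text{ in }J\iff\text{both }Y<i\text{ and }Y\ge i\text{ occur on }J\cap\mathbb Q.\tag{3}$$
The implication $\Leftarrow$ is the intermediate value theorem. Conversely, suppose $X_z=x_i$ with $z\in J$. For rational $q<z$ close to $z$ we have $d_q\in J$ and $X_{d_q}=x_i$. Now apply (X1) at the countably many $\mathbb G$-stopping times $d_q$.

By (3), the first visit to each level after $t$ is an $\mathbb F$-stopping time, and the last visit to each level before $t$ is $\mathcal F_t$-measurable. So $d_t$ is an $\mathbb F$-stopping time and $K_t$ is $\mathcal F_{d_t}$-measurable. The age $s-\sup(Z\cap[0,s))$, which is the mark in $\mu_i$, is adapted and left-continuous, hence predictable.

The set $D$ consists of the finite $d_q$ with $q>0$ rational, and the predictable interval $(q,d_q]$ meets $Z$ only at $d_q$. Thus $\mu_i$ is optional and predictably $\sigma$-finite, so $\nu_i$ exists.

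**Lemma 2.** *Fix $t>0$ and write $d=d_t$, $K=K_t$.*

(a) *$\mathcal F_d=\mathcal F_t\vee\sigma(d,K)$, and $E[\xi\mid\mathcal G_d]=E[\xi\mid\mathcal F_d]$ for all $\xi\in L^1(\mathcal F_\infty)$.*

(b) *$d$ is totally inaccessible in $\mathbb F$.*

(c) *A uniformly integrable $\mathbb F$-martingale $M$ with no jump at $d$ is constant on $[t,d]$.*

Parts (b) and (c) are elementary single-jump arguments, of a kind going back to Dellacherie [4] and Chou and Meyer [3].

*Proof.* (a) We may take $\xi$ bounded. Since $Y$ is constant on $[t,d)$, on $\{d<\infty\}$ we can write $\xi=\Psi(Y_{\cdot\wedge t},d,X_{d+\cdot})$ with $\Psi$ bounded and measurable. On that event the strong Markov property gives
$$E[\xi\mid\mathcal G_d]=\int\Psi(Y_{\cdot\wedge t},d,w)\,P^{x_K}(\mathrm dw).$$
On $\{d=\infty\}$, $\xi$ is a function of $Y_{\cdot\wedge t}$. So $E[\xi\mid\mathcal G_d]$ is measurable for $\mathcal F_t\vee\sigma(d,K)$. Since $\mathcal F_t\vee\sigma(d,K)\subset\mathcal F_d\subset\mathcal G_d$, the second claim follows. Taking $\xi$ to be $\mathcal F_d$-measurable gives the first.

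(b) By the Markov property, the law of $d-t$ given $\mathcal F_t$ is a mixture, over $x\notin\mathcal L$, of the $P^x$-laws of the hitting time of $\mathcal L$. By (X2) it has no finite atom. Therefore
$$P(d=S<\infty)=0\quad\text{for every $\mathcal F_t$-measurable }S.\tag{4}$$

Let $T$ be a stopping time. For rational $q>t$, use (F) to choose $A_q\in\mathcal F_t$ agreeing with $\{T\le q\}$ on $\{q<d\}$. Then $T'(\omega)=\inf\{q:\omega\in A_q\}$ is $\mathcal F_t$-measurable and equals $T\vee t$ on $\{T<d\}$.

If $T$ is predictable and announced by $(T_n)$, it follows that $d=\limsup_nT_n'$ on $\{d=T<\infty\}$. By (4), this event is null.

(c) Using a regular conditional law of $(d,M_\infty)$ given $\mathcal F_t$, define for $s\ge t$
$$\alpha(s)=E[M_\infty1_{\{d>s\}}\mid\mathcal F_t],\qquad\beta(s)=P(d>s\mid\mathcal F_t).$$
Both have finite variation. Both are continuous, because the conditional law of $d$ has no finite atom. The first zero of $\beta$ is $\mathcal F_t$-measurable and a.s. at least $d$, so $\beta>0$ on $[t,d]$ by (4).

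By (F), $M_s$ agrees on $\{s<d\}$ with an $\mathcal F_t$-measurable variable $V$. Then
$$\alpha(s)=E[M_s1_{\{d>s\}}\mid\mathcal F_t]=V\beta(s).$$
By right-continuity, a.s. $M=\alpha/\beta$ throughout $[t,d)$. This extends to $[t,d]$ because $M$ has no jump at $d$. So $M_{\cdot\wedge d}-M_{\cdot\wedge t}$ is a continuous martingale of finite variation on compacts, and it vanishes. ∎

## 4. Proof of the theorem

**Lemma 3.** *An $\mathbb F$-local martingale $M$ with no jumps on $D$ is constant.*

*Proof.* By stopping, assume that $M$ is uniformly integrable. For $t>0$, Lemma 2(c), optional sampling and Lemma 2(a) give, in turn,
$$M_t=M_{d_t}=E[M_\infty\mid\mathcal F_{d_t}]=E[M_\infty\mid\mathcal G_{d_t}].\tag{5}$$
Conditioning on $\mathcal G_t$ yields $M_t=E[M_\infty\mid\mathcal G_t]$, and this extends to $t=0$ by right-continuity. So $M$ is a $\mathbb G$-martingale.

It is constant on $[q,d_q]$ for every rational $q>0$, so the measure $\mathrm d[M]$ is carried by $Z$. By (X2) and Fubini's theorem, $Z$ is Lebesgue-null. By (X3), $\mathrm d[M]=0$, so $M$ is constant. ∎

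*Proof of Theorem 1.* Right-continuity was shown in Section 3. By Lemma 2(b), the $\nu_i$ charge no single time.

Let $M$ be a local martingale, and enumerate the positive rationals as $q_1,q_2,\dots$. By Lemma 2(a), on $\{d_{q_n}<\infty\}$ we can write
$$\Delta M_{d_{q_n}}(\omega)=f_n\big(\omega,d_{q_n}(\omega),K_{q_n}(\omega)\big),$$
where each $f_n(\cdot,\cdot,i)$ is real-valued and $\mathcal F_{q_n}\otimes\mathcal B(\mathbb R_+)$-measurable. Define
$$W_i(\omega,s)=\sum_nf_n(\omega,s,i)\,1_{\Gamma_n}(\omega,s),\qquad \Gamma_n=(q_n,d_{q_n}]\setminus\bigcup_{m<n}(q_m,d_{q_m}].\tag{6}$$
The sets $\Gamma_n$ are disjoint and predictable, and $\Gamma_n$ lies strictly after $q_n$. So $W_i$ is predictable.

If $s\in D_i$, then $s$ lies in some $\Gamma_n$, which forces $s=d_{q_n}$ and $K_{q_n}=i$. Hence
$$W_i=\Delta M\quad\text{on }D_i.$$
In particular $W_i^2*\mu_i\le[M]$, so $(W_i^2*\mu_i)^{1/2}$ is locally integrable.

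The local martingale $M-\sum_iW_i*(\mu_i-\nu_i)$ has no jumps on $D$. By Lemma 3 it equals $M_0$, and $M_0=E[M_0]$ because $\mathcal F_0$ is trivial. This proves (1). It follows that $M$ jumps only on $D$, which gives (2). The right side of (2) is at most $[M]_t$ for $r=2$, and at most the variation of $M$ on $[0,t]$ for $r=1$. This gives the last assertions. ∎

Thus every $\mathbb F$-local martingale is purely discontinuous and jumps only on $D$. Every totally inaccessible time $T$ has its graph in $D$, since the compensated version of $1_{[T,\infty)}$ jumps at $T$. This recovers [15, Corollary 9].

**Remark (finite variation).** A local martingale with paths of finite variation has locally integrable variation [9, I.3.11]. By (2), $|W_i|*\mu_i$ is then locally integrable. It need not be integrable, even if $M$ is uniformly integrable.

For an example, take Brownian motion with $\mathcal L=\{0\}$. Let $S_n$ be the end of the $n$th gap longer than $1$, and let $M^n$ be the compensated version of $1_{[S_n,\infty)}$. These martingales are orthogonal, have $L^2$-norm $1$, and vanish on $[0,S_1]$ for $n\ge2$. So
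$$M=\sum_{n\ge2}n^{-1}1_{\{\log n\le S_1\}}M^n$$
is a square-integrable martingale. Its total variation is a.s. finite, because the sum is a.s. finite. But $\sum_s|\Delta M_s|\ge S_1-1\ge d_1-1$, which has infinite mean. Every integrand satisfying (1) satisfies (2), so none has $E(|W_1|*\mu_1)_\infty<\infty$.

## 5. The compensators

Sezer expresses $\nu_i$ through Lévy measures defined from Itô's excursion measures, so excursions enter here. Let $L^i$ be the local time at $x_i$ and $n_i$ the excursion measure, including excursions of infinite length. Let $n_i^\pm$ be its restrictions to upward and downward excursions. For a path $w$, let $\zeta=\inf\{u>0:w(u)\in\mathcal L\}$, and let $\tau_y$ be the hitting time of $y$. We use the following standard facts; see [10] and [11, §3].

* **(E1)** Let $w_g$ be the excursion from $x_i$ that starts at time $g$. For $V\ge0$ measurable for the product of the $\mathbb G$-predictable $\sigma$-field and the path $\sigma$-field,
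$$E\sum_{(g,d):\,X_g=x_i}V(g,w_g)=E\int_0^\infty\mathrm dL^i_s\int V(s,w)\,n_i(\mathrm dw).$$
* **(E2)** $\int(\zeta\wedge1)\,\mathrm dn_i<\infty$. With the semimartingale normalization of $L^i$, for interior $y\ne x_i$,
$$n_i(\tau_y<\infty)=\frac{p'(x_i)}{2|p(y)-p(x_i)|}.$$
After $\tau_y$, the excursion evolves as $X$ started at $y$ and stopped at $x_i$.

Let $F_i^\pm$ be the image of $n_i^\pm$ under $\zeta$, a measure on $(0,\infty]$. Let $F_i^{1\pm}$ be the part coming from $\{\zeta<\infty,\ w(\zeta)=x_{i\pm1}\}$, taken to be zero if there is no such level. Put $F_i^{0\pm}=F_i^\pm-F_i^{1\pm}$. These are the measures of [15], and the next statement is the compensator formula of [15, §3.1].

**Proposition 4.** *The $\nu_j$ are carried by the intervals $(g,d]$, with mark $u$ at time $g+u$. On a gap leaving $x_i$ in direction $\pm$, the time marginals of $\nu_i$ and $\nu_{i\pm1}$ are respectively*
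$$\frac{F_i^{0\pm}(\mathrm du)}{F_i^\pm[u,\infty]}\qquad\text{and}\qquad\frac{F_i^{1\pm}(\mathrm du)}{F_i^\pm[u,\infty]},$$
*and the other $\nu_j$ vanish.*

*Proof.* Fix $i$, a sign $\pm$ and $k\in\{0,1\}$, and consider only gaps leaving $x_i$ in direction $\pm$. Let $m$ count the right ends of those that finish at $x_{i\pm k}$. Let $\tilde m$ place $F_i^{k\pm}(\mathrm du)/F_i^\pm[u,\infty]$ at the times $g+u\in(g,d]$ of every gap considered.

The measure $\tilde m$ is predictable, since on $(q,d_q]$ it is the restriction of an $\mathcal F_q$-measurable measure. The mark is also predictable. So it suffices to prove $E\int H\,\mathrm dm=E\int H\,\mathrm d\tilde m$ for $\mathbb F$-predictable $H\ge0$.

By a monotone class argument, up to indistinguishability $H_s=h(s,(Y_r)_{r<s})$ for $s>0$, with $h$ measurable. Let $\hat H(s,u)$ be the value of $h$ at time $s+u$ on the path that follows $Y$ on $[0,s]$ and then stays in the region on side $\pm$ of $x_i$. This is a measurable function of $(s,X_{\cdot\wedge s},u)$, hence $\mathbb G$-predictable. On the gaps considered, $H_{g+u}=\hat H(g,u)$ for $0<u\le d-g$.

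The two expectations are therefore the left side of (E1) for the functions
$$\hat H(s,\zeta)1_{\{\zeta<\infty,\ w(\zeta)=x_{i\pm k}\}}\qquad\text{and}\qquad\int_{(0,\infty)}1_{\{u\le\zeta\}}\hat H(s,u)\frac{F_i^{k\pm}(\mathrm du)}{F_i^\pm[u,\infty]},$$
restricted to direction $\pm$. By Fubini's theorem, both have $n_i^\pm$-integral $\int_{(0,\infty)}\hat H(s,u)F_i^{k\pm}(\mathrm du)$. ∎

Finally, let $\lambda>0$ and $\phi:\mathcal L\to\mathbb R$. Put $v_\phi(x)=E^x[e^{-\lambda\zeta}\phi(X_\zeta)]$, where such products are $0$ when $\zeta=\infty$. This is the classical solution of $\mathcal Av=\lambda v$ off $\mathcal L$ that equals $\phi$ on $\mathcal L$, is bounded, and vanishes at absorbing endpoints [7, §4.6]. It determines the Lévy measures by a standard limiting argument (compare [11] and [15, Theorem 10]).

**Proposition 5.** *With $v_j=v_\phi$ for $\phi=1_{\{x_j\}}$, and $v=v_\phi$ for $\phi\equiv1$,*
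$$\int e^{-\lambda u}F_i^{1\pm}(\mathrm du)=\pm\tfrac12v_{i\pm1}'(x_i\pm),\qquad\int_{(0,\infty]}(1-e^{-\lambda u})F_i^\pm(\mathrm du)=\mp\tfrac12v'(x_i\pm).$$
*The first formula applies whenever the level $x_{i\pm1}$ exists.*

*Proof.* For $y$ near $x_i$ on side $\pm$, (E2) gives
$$\int_{\{\tau_y<\infty\}}\big[e^{-\lambda(\zeta-\tau_y)}\phi(w(\zeta))-\phi(x_i)\big]\,\mathrm dn_i^\pm=\frac{p'(x_i)\,(v_\phi(y)-v_\phi(x_i))}{2|p(y)-p(x_i)|}.$$
As $y\to x_i$ we have $\tau_y\to0$. The integrand is dominated by a constant times the integrable function $(\zeta\wedge1)+1_{\{w\text{ reaches }x_{i\pm1}\}}$. Hence
$$\int\big[e^{-\lambda\zeta}\phi(w(\zeta))-\phi(x_i)\big]\,\mathrm dn_i^\pm=\pm\tfrac12v_\phi'(x_i\pm).$$
Take $\phi=1_{\{x_{i\pm1}\}}$ and $\phi\equiv1$. ∎
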